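\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\def\ef{\mathbb{F}}
\def\gz{\mathbb{Z}}
\def\s{\sigma}
\def\o{\omega}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}

\title{A shorter reduction for the nonexistence of an additive quaternary $[15,5,9]$-code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known proof that there is no additive $[15,5,9]_4$-code consists of a geometric
reduction and a long computer search. We replace the reduction by a short
counting argument, and we exclude self-orthogonal codes without a computer.
This is only a partial simplification: for the full theorem the original search
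is still needed.
\end{abstract}

\section{Introduction}

Additive codes are codes which are closed under addition but not necessarily under
multiplication by scalars. Only the alphabet of four letters is considered here.

\begin{Definition}
An additive $[n,k,d]$-code is a subspace $C$ of $(\ef_2^2)^n$ of binary dimension $2k$
in which every nonzero word $x$ has weight $\wt(x)\geq d.$ The weight counts the nonzero
entries, and $A_i$ is the number of codewords of weight $i.$
\end{Definition}

The optimal parameters in small length were studied by Blokhuis and Brouwer~\cite{BB}
and by Bierbrauer et al.~\cite{short}. Our subject is the following result of
Bartoli, Bierbrauer, Faina, Marcugini and Pambianco~\cite{BBFMP}.

\begin{Theorem}
\label{main}
An additive $[15,5,9]$-code does not exist.
\end{Theorem}

Their proof first shows that such a code contains one of six configurations. This step
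uses the nonexistence of $[12,7,5]$-codes and a sequence of lemmas on factor spaces.
A search taking $250$ days then shows that none of the six can be completed.

\medskip\noindent
{\bf Scope.} The aim was a simpler proof of the whole of Theorem~\ref{main}, and this note
falls short of it. The search contains the main difficulty, and we neither replace nor
repeat it. What we prove, by hand and without using any lemma of~\cite{BBFMP}, are the next two
theorems.

\begin{Theorem}
\label{reduction}
Every additive $[15,5,9]$-code contains one of the six configurations listed in
Section~\ref{setting}.
\end{Theorem}

The statement is that of~\cite{BBFMP}; the gain is in the proof. One polynomial takes the place
of the result on $[12,7,5]$-codes. The analysis of the factor space reduces to
the observation that five nonzero vectors with sum zero have only three possible shapes.

For the second theorem write the entries of a word as $(a_j,b_j)$ and let
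$\o(x,x')=\sum_j(a_jb_j'+a_j'b_j)$ be the symplectic form. The {\em hull} of $C$ is the
radical of $\o$ on $C.$ Its binary dimension is even.

\begin{Theorem}
\label{symplectic}
Let $C$ be an additive $[15,5,9]$-code.
\begin{enumerate}[\rm(1)]
\item $C$ is not self-orthogonal.
\item If the hull has binary dimension $8,$ then $C$ arises by puncturing a
$[16,5,10]$-code all of whose weights are even.
\item If the hull is zero, then $A_{11}+A_{15}\geq 66,$ and at least $39$ sets of four
coordinates are dependent in the sense of Definition~\ref{depdef}.
\end{enumerate}
\end{Theorem}

The use of the Griesmer bound and the choice of the factor space are taken
from~\cite{BBFMP}. Lemma~\ref{quartic} is an instance of the linear programming
method~\cite{MS}. Combining that method with the weight modulo a power of $2,$ viewed as
a Boolean function of low degree, goes back to Brouwer~\cite{Br} and Simonis~\cite{Si}.
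The work closest to Section~\ref{modfour} is that of Tang and Fan~\cite{TF}. They exclude
binary $[65,9,29]$-codes by comparing moment identities with a lower bound on the support of a
quartic function whose leading part is determined by an alternating form. Rank arguments
like that in Lemma~\ref{sixtysix} are known for Reed--Muller codes, see~\cite{DMT}.

\section{Some basic facts}

From now on $C$ is an additive $[15,5,9]$-code and dimensions are binary. For a set $T$ of
coordinates let $C_T$ be the subcode of words vanishing on $T.$ The {\em excess} of a nonzero
codeword is $y(x)=\wt(x)-9\geq 0.$

\begin{Lemma}
\label{strength}
If $|T|\leq 3,$ then $\dim C_T=10-2|T|.$
\end{Lemma}

\begin{proof}
Let $|T|=3$ and suppose $\dim C_T\geq 5.$ Delete $T$ and replace each entry $(a,b)$ by
$(a,b,a+b).$ We obtain a binary code of length $36,$ dimension at least $5$ and distance at
least $18.$ The Griesmer bound requires length $18+9+5+3+2=37.$ So $C$ projects onto any three
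coordinates, and hence onto fewer.
\end{proof}

\begin{Lemma}
\label{five}
Let $|T|=3$ and $D=C_T.$ Suppose that some coordinate outside $T$ has rank less than $2$ on $D.$
Then there is only one such coordinate, and its rank is $1.$ Moreover, listing each nonzero
$x\in D$ exactly $y(x)$ times gives five words $x_1,\dots,x_5,$ and their sum is $0.$
\end{Lemma}

\begin{proof}
A coordinate of rank $2,$ $1$ or $0$ on $D$ is nonzero in $12,$ $8$ or $0$ of the $16$ words.
Let $a$ of the $12$ coordinates outside $T$ have rank $1,$ and let $b$ have rank $0.$ The list
has length
$$\sum_{0\neq x\in D}y(x)=12\cdot 12-4a-12b-15\cdot 9=9-4a-12b.$$
Thus $b=0$ and $a\in\{1,2\}.$

The vectors of a binary space of dimension at least $2$ sum to $0.$ This applies to $D$ and to
the kernel in $D$ of each coordinate. Hence the words of $D$ which are nonzero in a given
coordinate sum to $0.$ It follows that $\sum_{x\in D}\wt(x)\,x=0,$ so the list has sum $0.$
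It therefore cannot consist of a single nonzero word, and $a=1.$
\end{proof}

In particular $\dim C_T\in\{2,3\}$ whenever $|T|=4.$

\begin{Definition}
\label{depdef}
A set $T$ of four coordinates is {\em dependent} if $\dim C_T=3.$ Let $B$ be the number of
dependent sets.
\end{Definition}

\begin{Lemma}
\label{quartic}
We have $96B=1080+4A_{11}+40A_{14}+180A_{15}.$ In particular $B\geq 12.$
\end{Lemma}

\begin{proof}
Let $z=15-\wt(x).$ Double counting gives
$\sum_{x\neq 0}\binom{z}{i}=\sum_{|T|=i}(|C_T|-1).$ For $i=0,\dots,4$ these sums are
$$1023,\quad 3825,\quad 6615,\quad 6825,\quad 4095+4B.$$
Now sum the identity
$$(z-2)(z-3)(z-5)(z-6)=180-140z+100\binom z2-60\binom z3+24\binom z4$$
over the nonzero codewords. The right side gives $96B-1080.$ The left side equals
$4,40,180$ at the weights $11,14,15$ and vanishes at the weights $9,10,12,13.$
\end{proof}

\section{The geometric setting}
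\label{setting}

Let $V$ be the space of linear functionals on $C.$ Coordinate $j$ defines the {\em codeline}
$L_j=\{a_j,b_j,a_j+b_j\}\subset V.$ The points of the codelines form the set $M$ of $45$
{\em codepoints}. Put $\chi_v(x)=(-1)^{v(x)}$ for $v\in V,$ and
$$f(x)=\sum_{p\in M}\chi_p(x)=45-4\,\wt(x).$$

By Lemma~\ref{quartic} we may assume that $\{1,2,3,4\}$ is dependent. Apply Lemma~\ref{five} to
$D=C_{\{1,2,3\}}.$ The span $U$ of $L_1,L_2,L_3$ contains exactly one further codepoint, which
lies on $L_4.$ The factor space $V/U$ is the dual of $D,$ a $\PG(3,2).$ For a point $P$ of it,
let $w(P)$ be the number of codepoints with image $P.$ The two points of $L_4$ outside $U$ have
a common image $P_0.$ A {\em configuration} is the pair $(w,P_0),$ up to a change of basis.

\begin{Lemma}
\label{weights}
We have $w(P)=1+t(P)/2,$ where $t(P)$ is the number of indices $i$ with $P(x_i)=1.$
\end{Lemma}

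\begin{proof}
We have $f(x)=9-4y(x)$ for $x\neq 0,$ and $f(0)=9+36.$ Orthogonality of characters gives
$$16\,w(P)=\sum_{x\in D}f(x)\chi_P(x)=36-4\sum_{i=1}^5\chi_P(x_i)=16+8\,t(P).\qedhere$$
\end{proof}

So the five words determine $w.$ The six configurations are as follows, with the labels
of~\cite{BBFMP}. Here $m_i$ is the number of points with $w(P)=i.$

$$\begin{array}{c|l|c|c}
\text{label}&\text{shape of }x_1,\dots,x_5&(m_1,m_2,m_3)&(P_0(x_i))_i\\ \hline
1&x_1+x_2+x_3=0,\ x_4=x_5=x_1&(3,4,8)&11011\\ \hline
(2,1)&x_1+x_2+x_3=0,&(1,8,6)&00011\\
(2,2)&x_4=x_5\notin\{x_1,x_2,x_3\}&&11000\\
(2,3)&&&11011\\ \hline
(3,1)&\text{a frame of }D&(0,10,5)&11000\\
(3,2)&&&11110
\end{array}$$

\begin{proof}[Proof of Theorem~\ref{reduction}]
If the five words are distinct, then no nonempty proper subfamily has sum $0,$ so they form a
frame. Otherwise we may take $x_4=x_5.$ Then $x_1,x_2,x_3$ form a line, and $x_4$ is either on
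it or off it. These are the three shapes, and Lemma~\ref{weights} gives the numbers $m_i.$

As $w(P_0)\geq 2,$ the vector $(P_0(x_i))_i$ has weight $2$ or $4.$ In the first shape $x_1$ has
weight $12,$ so it is nonzero in coordinate $4$ and $P_0(x_1)=1.$ Up to the symmetries of each
shape, only the vectors in the table remain.

Finally, this vector determines $P_0$ up to a change of basis. Suppose $P,P'$ agree on all
$x_i,$ and choose $j$ with $P(x_j)=1.$ The automorphism $x\mapsto x+(P+P')(x)\,x_j$ of $D$ fixes
every $x_i$ and carries $P$ to $P'.$
\end{proof}

The plane annihilated by a nonzero $x\in D$ has total weight $17-2y(x).$ The three shapes are
therefore the cases of~\cite{BBFMP} in which the lightest plane has weight $11,$ $13$ or $15.$
Theorem~\ref{main} follows from Theorem~\ref{reduction} and the next statement, which is
{\em quoted and not proved here}.

\begin{Proposition}[computer search, {\cite[Sections 4--6]{BBFMP}}]
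\label{search}
None of the six configurations occurs in an additive $[15,5,9]$-code.
\end{Proposition}

\section{The weights modulo $4$}
\label{modfour}

This section does not use Proposition~\ref{search}. Sums run over all of $C$ unless stated
otherwise. Let $\s(x)=(-1)^{\wt(x)}.$ The function $q_j=a_jb_j+a_j+b_j$ indicates that entry $j$
is nonzero. So the weight modulo $2$ is the quadratic form $\sum_jq_j,$ whose polar form is $\o.$

\begin{Lemma}
\label{identities}
\begin{enumerate}[\rm(1)]
\item $A_{11}-2A_{14}-3A_{15}=-66-\frac38\sum\s.$
\item $A_{11}+A_{15}=52-\frac1{32}\sum\s\,(f+11).$
\item $\sum\s\,(f^2+2f-19)=-512\,(23+A_{15}).$
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{strength} the codepoints are distinct, and three of them sum to $0$ only if they
form a codeline. Hence $f,f^2,f^3$ have mean values $0,45,90$ on $C.$ Define $h$ by
$64h=40-(f-1)^2-24\s.$ We have the following values.
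$$\begin{array}{c|c|ccccccc}
\wt&0&9&10&11&12&13&14&15\\ \hline
h&-30&0&0&1&0&0&-2&-3\\
(f+11)h&-1680&0&0&12&0&0&0&12\\
(f+5+6\s)h&-1680&0&0&0&0&0&0&48
\end{array}$$
On the other hand
\begin{align*}
64h&=-f^2+2f+39-24\s,\\
64(f+11)h&=-f^3-9f^2+61f+429-24\s(f+11),\\
64(f+5+6\s)h&=-f^3-3f^2+49f+51-6\s(f^2+2f-19).
\end{align*}
The parts without $\s$ have mean values $-6,$ $-66$ and $-174.$ Summing each of the three
functions in both ways gives the claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}, parts (1) and (2)]
Write $f^2+2f-19=\sum_{v\in V}c(v)\chi_v.$ Then $c(0)=26,$ and $c(v)=4$ for $v\in M.$ For any other
$v,$ the number $c(v)$ counts the ordered pairs of codepoints with sum $v.$ By
Lemma~\ref{strength} each such pair involves two codelines, and different unordered pairs have
no codeline in common. Hence $0\leq c(v)\leq 14$ for all $v\neq 0.$

If $C$ is self-orthogonal, then $\s$ is a character $\chi_v.$ Lemma~\ref{identities}(3) gives
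$c(v)<0,$ a contradiction.

If the hull has dimension $8,$ then $\wt\equiv uv+\ell\pmod 2$ for some $u,v,\ell\in V$ with
$u,v$ independent. Thus $2\s=\chi_\ell+\chi_{\ell+u}+\chi_{\ell+v}-\chi_{\ell+u+v},$ and
Lemma~\ref{identities}(3) gives $c(\ell+u+v)\geq 23.$ This forces $\ell=u+v.$ So $\wt(x)$ is odd
precisely when $(u(x),v(x))\neq(0,0).$ Append this pair as a sixteenth entry.
\end{proof}

\begin{Lemma}
\label{sixtysix}
If the hull is zero, then $N=\{x\in C:\wt(x)\equiv 3\pmod 4\}$ has at least $66$ elements.
\end{Lemma}

\begin{proof}
The indicator function of $N$ is $\binom{\wt}{3}$ modulo $2.$ This is $e_3(q_1,\dots,q_{15}),$
where $e_3$ is the third elementary symmetric polynomial, so it has degree at most $6.$

Leading parts of Boolean polynomials multiply as in the exterior algebra. Choose coordinates
$X_i,Y_i$ on $C$ such that $\o=\theta_1+\dots+\theta_5,$ where $\theta_i=X_i\wedge Y_i.$ We claim
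that the part of degree $6$ of $1_N$ is
\begin{equation}
\label{top}
e_3(a_1\wedge b_1,\dots,a_{15}\wedge b_{15})=e_3(\theta_1,\dots,\theta_5).
\end{equation}
To see this, lift the linear forms to $\gz.$ The cube of a sum of decomposable $2$-forms is $6$
times $e_3$ of the summands. Its coefficients are also $6$ times the principal $6\times 6$
Pfaffians of the sum. So $e_3$ modulo $2$ depends only on the sum modulo $2,$ which is $\o$ on
both sides of~\eqref{top}.

Let $A\subseteq\ef_2^N$ be the space of restrictions to $N$ of polynomials of degree at most $2.$
The dot product of $g,g'\in A$ is the coefficient of the monomial of degree $10$ in $1_Ngg'.$ It
vanishes if $g$ is affine. By~\eqref{top}, two quadratic monomials have dot product $1$ exactly
when their product is $X_iY_iX_jY_j$ with $i\neq j.$ The $40$ monomials other than the $X_iY_i$
therefore form $20$ hyperbolic pairs. The five $X_iY_i$ are orthogonal to these and have Gram
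matrix $J-I,$ of rank $4.$ Hence the dot product on $A$ has rank $44.$

No nonzero affine function $g$ vanishes on $N.$ For $g=1$ this holds as $1_N\neq 0.$ Otherwise
assume without loss of generality that $X_1$ occurs in $g.$ Then
$X_1\theta_2\theta_3\theta_4$ occurs in the leading part of $g\,1_N.$

So the radical $A\cap A^\perp$ has dimension at least $11,$ and
$$|N|=\dim A+\dim A^\perp\geq(44+11)+11=66.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symplectic}, part (3)]
We have $|N|=A_{11}+A_{15},$ so Lemma~\ref{sixtysix} gives the first claim. A nondegenerate
quadratic form in ten variables has $\sum\s=32\varepsilon$ with $\varepsilon=\pm1.$ Eliminating
$A_{14}$ between Lemma~\ref{quartic} and Lemma~\ref{identities}(1) yields
$$4B=100+10\varepsilon+A_{11}+5A_{15}\geq 156.\qedhere$$
\end{proof}

These counts alone cannot replace the search. The distribution
$$(A_9,\dots,A_{15})=(219,184,86,261,191,82,0),\qquad B=49,\quad\varepsilon=1,$$
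satisfies Lemmas~\ref{quartic}, \ref{identities} and~\ref{sixtysix}. We do not know a
computer-free proof of Proposition~\ref{search}.

\begin{thebibliography}{9}

\bibitem{BBFMP} D. Bartoli, J. Bierbrauer, G. Faina, S. Marcugini and F. Pambianco:
{\em The nonexistence of an additive quaternary $[15,5,9]$-code,}
Finite Fields Appl. {\bf 36} (2015), 29--40. Section numbers and case labels refer to
arXiv:1308.2108.

\bibitem{short} J. Bierbrauer, Y. Edel, G. Faina, S. Marcugini and F. Pambianco:
{\em Short additive quaternary codes,} IEEE Trans. Inform. Theory {\bf 55} (2009), 952--954.

\bibitem{BB} A. Blokhuis and A. E. Brouwer: {\em Small additive quaternary codes,}
European J. Combin. {\bf 25} (2004), 161--167.

\bibitem{Br} A. E. Brouwer: {\em The linear programming bound for binary linear codes,}
IEEE Trans. Inform. Theory {\bf 39} (1993), 677--680.

\bibitem{DMT} R. Dougherty, R. D. Mauldin and M. Tiefenbruck:
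{\em The covering radius of the Reed--Muller code $RM(m-4,m)$ in $RM(m-3,m),$} arXiv:2106.13910.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane: {\em The Theory of Error-Correcting Codes,}
North-Holland, 1977.

\bibitem{Si} J. Simonis: {\em Restrictions on the weight distribution of binary linear codes
imposed by the structure of Reed--Muller codes,} IEEE Trans. Inform. Theory {\bf 40} (1994),
194--196.

\bibitem{TF} Z. Tang and X. Fan: {\em There is no binary linear $[65,9,29]$ code,}
arXiv:2611.24997.

\end{thebibliography}
\end{document}
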